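\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hgmu}{\mathcal H_g(\mu)}
\newcommand{\Hgmubar}{\overline{\mathcal H}_g(\mu)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Strata of Differentials and Pencils with One Base Point]
{Strata of Holomorphic Differentials in Small Genus\\ and Pencils with One Base Point}
\author{Claude}
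\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Barros' theorem on the uniruledness and unirationality of
irreducible strata of holomorphic differentials in genus at most $11$. A K3 surface of
Picard rank one carries a pencil with a single base point. By splitting this point we
place the general curve of every irreducible stratum on a K3 surface when $g\leq 9$ or
$g=11$, with no classification of special curves. The same argument removes the
restriction on the partition in genus $11$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\cc$. Fix $g\geq 3$ and a partition $\mu=(m_1,\ldots,m_n)$ of $2g-2$ into
$n=l(\mu)$ positive parts. The stratum
$$\Hgmu=\left\{[C,x_1,\ldots,x_n]\in\MM_{g,n}\;\middle|\; m_1x_1+\ldots+m_nx_n\sim K_C\right\}$$
has pure dimension $2g-2+n$, see \cite{Pol06}, and we write $\Hgmubar$ for its closure in
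$\overline{\MM}_{g,n}$. It is disconnected when all parts are even \cite{KZ03}. An
irreducible stratum therefore has an odd part, and so $n\geq2$.

The main theorem of Barros \cite[Thm.~0.1]{Bar18} states that an irreducible stratum is
unirational for $g\leq6$ and $n\leq g-1$, and uniruled in four ranges: $g\leq 8$;
$g=9$ and $n\geq7$; $g=10$ and $11\leq n<18$; $g=11$ and $n\geq10$. His rational curves,
like those of Farkas and Verra \cite{FV14}, are pencils on K3 surfaces. The difficulty is
to find the surface, since the general curve of a stratum need not be general in $\MM_g$.
For long partitions he uses the dominance of $\Hgmu\to\MM_g$ \cite{Gen18}. For $g\leq8$
he uses Ide's theorem that every curve lies on a K3 surface \cite{Ide08}. In genus $9$ he
combines Mukai's description of non-pentagonal curves \cite{Muk10} with Mullane's divisor
classes \cite{Mul17}, and in genus $10$ he extends the deformation theory of
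\cite{FKPS08}. Bud \cite{Bud21} later obtained all partitions in genus $9$ from
\cite{Muk10}, by computing the gonality on strata with admissible covers.

We prove the following statement, which contains that of Barros, without any of these
results.

\begin{theorem}\label{thm}
An irreducible stratum $\Hgmubar$ is unirational, respectively uniruled, in the ranges
below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\upshape
\begin{tabular}{|l|l|l|}
\hline
 & Unirational & Uniruled\\ \hline
$3\leq g\leq 6$ & $l(\mu)\leq g$ & every $\mu$\\ \hline
$g=7,8,9,11$ & & every $\mu$\\ \hline
$g=10$ & & $l(\mu)\geq 11$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

As far as we know, three cases are new: $l(\mu)\leq9$ in genus $11$, $l(\mu)=18$ in genus
$10$, and unirationality for $l(\mu)=g$. They need no additional argument. Reducible
strata, which \cite{Bar18} and \cite{Bud21} also consider, are not treated here.

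Our strategy is to start from the surface instead of the curve. For $g\leq9$ and $g=11$,
every small deformation of a hyperplane section of a general K3 surface of genus $g$ lies
again on a K3 surface, even if the section is singular. So it is enough to find one
section that deforms into the stratum. A Chern class computation gives a section with a
differential vanishing at a single point, and this zero can be split according to any
$\mu$. Genus $10$ is reduced to nodal curves of genus $11$, as in \cite{Bar18}. The same
openness principle, on del Pezzo surfaces, gives the dominance needed for unirationality.

\subsection*{K3 Surfaces and Punctual Schemes.}

Apart from standard facts, the proof has two inputs. The first is the infinitesimal form
of the theorem of Mukai and Mori--Mukai \cite{Muk88}, \cite{MM83} that a \emph{general}
curve of genus $g\leq 9$ or $g=11$ lies on a K3 surface. It is also used in \cite{Bar18}.

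\begin{theorem}[{\cite[\S5.2]{Bea04}}]\label{mukai}
Let $(S,L)$ be a general primitively polarized K3 surface with $L^2=2g-2$. If $g\leq9$ or
$g=11$, then $H^0(S,\Omega^1_S\otimes L)=0$.
\end{theorem}

Taking $(S,L)$ very general, we can also arrange that $\Pic(S)=\zz L$. Then every member
of $|L|$ is integral, and $L$ is very ample for $g\geq3$ \cite{SD74}.

A finite subscheme of a smooth surface is \emph{curvilinear} if it is locally contained in
a smooth curve. The second input is Brian\c{c}on's theorem.

\begin{theorem}[\cite{Bri77}]\label{briancon}
The curvilinear schemes are dense in the Hilbert scheme of subschemes of $\cc^2$ of a given
length supported at the origin.
\end{theorem}

Section \ref{uniruled} proves the uniruledness column of Theorem \ref{thm}. After
reducing it to the existence of one suitable curve, we construct the pencil in
\S\ref{onepoint}, split its base point in \S\ref{splitting}, and conclude in
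\S\ref{general} and \S\ref{ten}. Section \ref{unirational} proves the unirationality
column.

\section{Uniruled Strata}\label{uniruled}

For smooth curves on K3 surfaces the next lemma is in \cite[\S5.2]{Bea04}, where Beauville
points out that the hypothesis depends only on the polarization. We will exploit this by
choosing special members of the linear system.

\begin{lemma}\label{open}
Let $X$ be a reduced ample curve on a K3 or del Pezzo surface $S$, and suppose that
$H^0(S,\Omega^1_S(K_S+X))=0$. Then every small deformation of $X$ is induced by a small
deformation of the pair $(S,X)$.
\end{lemma}

\begin{proof}
The deformations of $(S,\OO_S(X))$ are unobstructed. For a K3 surface this is
\cite[Prop.~1.4]{Bea04}, and for a del Pezzo surface it follows from
$H^2(T_S)=H^2(\OO_S)=0$. Since $H^1(\OO_S(X))=0$, the equation of $X$ extends along them.
So the deformation space of $(S,X)$ is smooth, and it suffices to show that its map to the
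Kuranishi space of $X$ is surjective on tangent spaces. The tangent map is
$$\mathbb H^1\big(T_S\to N_{X/S}\big)\longrightarrow
\mathbb H^1\big(T_S|_X\to N_{X/S}\big)=\mathrm{Ext}^1(\Omega^1_X,\OO_X),$$
with both complexes in degrees $0$ and $1$. It comes from a surjection of complexes with
kernel $T_S(-X)$. Its cokernel thus embeds in $H^2(T_S(-X))$, which is dual to
$H^0(\Omega^1_S(K_S+X))=0$.
\end{proof}

\begin{definition}
A reduced curve $X$ is \emph{good} if it embeds as an ample divisor in a K3 surface $S$
with $H^0(S,\Omega^1_S(X))=0$.
\end{definition}

By Lemma \ref{open} and semicontinuity, \emph{small deformations of good curves are good}.

We next recall the pencils of \cite[\S1.1 and \S1.4]{Bar18}, with a small change that
allows all zeros to be simple. For $i\neq j$, let $C_{ij}$ be the nodal curve obtained
from $[C,x_1,\ldots,x_n]$ by identifying $x_i$ with $x_j$.

\begin{lemma}\label{pencil}
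Let $[C,x_1,\ldots,x_n]\in\Hgmu$ be a pointed curve without non-trivial automorphisms. If
$C$ or some $C_{ij}$ lies on a K3 surface $S$, then this point lies on a rational curve in
$\Hgmubar$.
\end{lemma}

\begin{proof}
In the first case put $Y=S$ and $E=0$. In the second, say $(i,j)=(1,2)$, let $Y$ be the
blow-up of $S$ at the node and $E$ the exceptional curve, so that $C\subset Y$ and
$E|_C=x_1+x_2$. In both cases $K_Y=E$, and by adjunction the effective divisor
$D=\sum m_ix_i-E|_C$ belongs to $|\OO_C(C)|$. As $H^1(\OO_Y)=0$, there is a pencil
$\{C_t\}$ on $Y$ with $C_0=C$ and base scheme $D$. On each smooth member,
$$K_{C_t}\sim D+E|_{C_t}.$$

In the first case this says that $[C_t,x_1,\ldots,x_n]\in\Hgmu$. In the second, write
$E|_{C_t}=y_1+y_2$. If $m_i\geq2$ for $i=1$ or $2$, then $x_i$ is a base point and we take
$y_i=x_i$. With this labelling $[C_t,y_1,y_2,x_3,\ldots,x_n]\in\Hgmu$ for general $t$.
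Both $y_1$ and $y_2$ are rational functions of $t$, unless $m_1=m_2=1$. In that case we
use $y_1\in E\cong\pp^1$ as the parameter, since it determines $t$ and $y_2$.

We have obtained a map $\pp^1\to\Hgmubar$ through the given point. If it were constant,
the absence of automorphisms would make the family generically trivial, and $C\times\pp^1$
would dominate $S$. This is impossible because $S$ has a non-zero holomorphic $2$-form.
\end{proof}

\begin{corollary}\label{criterion}
An irreducible stratum is uniruled as soon as it contains one point for which $C$ or some
$C_{ij}$ is good.
\end{corollary}

\begin{proof}
The hypothesis then holds on a Euclidean neighbourhood of that point. By Riemann--Hurwitz,
curves with a non-trivial automorphism depend on at most $2g-1$ moduli. The same bound
holds for pointed curves, as the marked points must be among the finitely many fixed
points. The stratum has dimension $2g-2+n\geq2g$, so Lemma \ref{pencil} applies on a
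non-empty Euclidean open subset. The rational curves in $\Hgmubar$ form countably many
algebraic families, and hence one of these families is dominant.
\end{proof}

\subsection{Pencils with One Base Point}\label{onepoint}

Gaffney and Lazarsfeld \cite{GL80} showed that many sheets of a branched covering of
projective space must come together. We need a statement of this kind over a Grassmannian.
The vector bundle attached to a covering, and the use of its positivity, are taken from
Lazarsfeld \cite{Laz80}.

\begin{proposition}\label{single}
Let $(S,L)$ be a polarized K3 surface with $\Pic(S)=\zz L$. Then $|L|$ contains a pencil
whose base scheme is supported at one point.
\end{proposition}

\begin{proof}
Put $N=L^2=2g-2$. Since $h^0(L)=g+1$, the Grassmannian $G$ of pencils in $|L|$ has
dimension $N$. All members of $|L|$ are integral, so every pencil has a base scheme of
length $N$. The universal base scheme $\mathcal Z\subset G\times S$ is therefore a finite
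flat covering $\pi:\mathcal Z\to G$ of degree $N$. Consider the bundle of rank $N-1$
$$\mathcal E=\left(\pi_*\OO_{\mathcal Z}/\OO_G\right)^\vee .$$
For a base scheme $Z$ and a point $p\in Z$, the linear form
$$H^0(\OO_Z)\to\cc,\qquad a\mapsto \Tr(a)-N\,a(p)$$
vanishes on constants. These forms define a section $\sigma$ of $\pi^*\mathcal E$. If
$\sigma$ vanishes at $(Z,p)$, then taking for $a$ the idempotent of the component of $Z$
at $p$ shows that this component has length $N$. So we have to show that $\sigma$ has a
zero.

Let $\mathcal U$ be the tautological subbundle on $G$. The ideal of $\mathcal Z$ has the
Koszul resolution
$$0\to\OO_G(-1)\boxtimes L^{-2}\to\mathcal U\boxtimes L^{-1}\to\mathcal I_{\mathcal Z}\to0.$$
Because $H^1(\OO_S)=0$, the first direct image of $\mathcal I_{\mathcal Z}$ on $G$ is
$\mathcal E^\vee$, with fibres $H^1(S,\mathcal I_Z)$. The connecting homomorphism
$$\mathcal E^\vee\longrightarrow\OO_G(-1)\otimes H^2(S,L^{-2})$$
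is injective on every fibre, since $H^1(L^{-1})=0$. Hence $\mathcal E(-1)$ is globally
generated, and its Chern classes are represented by non-negative cycles
\cite[Ex.~12.1.7]{Ful98}. With $h=c_1(\OO_G(1))$ we get
$$c_{N-1}(\mathcal E)\cdot h=\sum_{i=0}^{N-1}c_i(\mathcal E(-1))\cdot h^{N-i}\geq h^N>0.$$
Thus the top Chern class of $\pi^*\mathcal E$ is non-zero, and $\sigma$ vanishes somewhere.
\end{proof}

\subsection{Splitting the Zeros}\label{splitting}

The members of this pencil may all be singular at the base point. We therefore extend to
planar singularities the operation of breaking up a zero \cite[\S4.2]{KZ03}. Residues are
corrected by an auxiliary differential, as in the plumbing construction of \cite{BCGGM18}.

\begin{lemma}\label{split}
Let $X$ be an integral projective curve with planar singularities, and let
$\omega\in H^0(X,\omega_X)$ be non-zero. Suppose that the zero scheme $Z$ of $\omega$
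contains all singular points of $X$ and has cycle $m_1y_1+\ldots+m_ny_n$, where the $y_i$
need not be distinct. Then there are arbitrarily small deformations of $X$ which underlie
points of $\Hgmu$.
\end{lemma}

\begin{proof}
We first deform a neighbourhood of $Z$. Identify it with a curve $\{f=0\}$ in a disjoint
union $B\subset\cc^2$ of small balls centred at the points of $Z$. There
$\omega=\Res(h\,du\wedge dv/f)$ for some function $h$, and $Z=\{f=h=0\}$. By Theorem
\ref{briancon}, $Z$ is a limit of curvilinear schemes with the same cycle. A curvilinear
scheme can be split at will inside a smooth curve containing it. So there is a flat family
$Z_s$ over a disc, with $Z_0=Z$, such that for $s\neq0$ the scheme $Z_s$ is curvilinear
with $n$ components of lengths $m_1,\ldots,m_n$. By flatness, after shrinking $B$ and the
disc, $Z_s=\{f_s=h_s=0\}$ for holomorphic deformations $f_s,h_s$ of $f,h$. For $t=(s,c)$
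near the origin put
$$U_t=\{f_s+ch_s=0\}\subset B,\qquad
\omega_t=\Res\frac{h_s\,du\wedge dv}{f_s+ch_s}.$$
The zero scheme of $\omega_t$ on $U_t$ is $Z_s$. For $s\neq0$ and almost all $c$, the
curve $U_t$ is smooth. Away from $Z_s$ this is Sard's theorem for $f_s/h_s$, and at a
point of $Z_s$ the differentials $df_s$ and $dh_s$ do not both vanish.

We now glue $U_t$ to the rest of $X$. Small spheres about the points of $Z$ cut $X$
transversally in loops $\gamma_1,\ldots,\gamma_b$, one on each branch, and cut $U_t$ in
nearby loops. Let $r_j(t)$ be the period of $\omega_t$ along the $j$-th loop. By Stokes'
theorem $\sum r_j(t)=0$ when $U_t$ is smooth, and so for all $t$ by continuity. The
normalization of $X$ is connected. It therefore carries a differential $\alpha_t$, with at
most simple poles over $Z$ and no other poles, whose period along $\gamma_j$ is
$r_j(t)-r_j(0)$. We choose $\alpha_t$ to depend linearly on these numbers, and put
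$\eta_t=\omega+\alpha_t$. Then $\eta_0=\omega$, and $\eta_t$ has period $r_j(t)$ along
$\gamma_j$. By compactness, for small $t$ it has no zeros on or outside the loops.

Choose a point $a_j(t)\in U_t$, holomorphic in $t$, with $a_j(0)\in\gamma_j$. Since
$\omega$ does not vanish along $\gamma_j$, the implicit function theorem solves
$$\int_{a_j(t)}^{\phi_t(z)}\omega_t=\int_{a_j(0)}^{z}\eta_t,\qquad \phi_0(z)=z,$$
for $z$ in a thin annulus about $\gamma_j$ in $X$. The solution is single-valued because
the two periods agree. For small $t$ it is an open embedding of the annulus in $U_t$,
holomorphic in $t$, with $\phi_t^*\omega_t=\eta_t$. Use these maps to glue the part of
$U_t$ inside the loops to the part of $X$ outside them. This gives a proper flat family
$X_t$ with $X_0=X$. The forms $\omega_t$ and $\eta_t$ glue to a section of $\omega_{X_t}$
with zero scheme $Z_s$. For $s\neq0$ and almost all $c$, the curve $X_t$ is smooth and
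$Z_s$ is a canonical divisor of type $\mu$ on it.
\end{proof}

\subsection{Genus $g\leq9$ and $g=11$}\label{general}

Take $(S,L)$ of genus $g$ as in Theorem \ref{mukai}, with $\Pic(S)=\zz L$. Let $X$ be a
general member of the pencil of Proposition \ref{single}, and let $p$ be the base point.
The curve $X$ is good and integral, and by Bertini's theorem it is smooth away from $p$.
A second member of the pencil gives a section of $L|_X=\omega_X$ with cycle $(2g-2)p$.
Lemma \ref{split}, with $y_1=\ldots=y_n=p$, shows that $\Hgmu$ contains a point whose
curve is a small deformation of $X$, hence good. Corollary \ref{criterion} now proves
uniruledness for every irreducible stratum in these genera.\qed

\subsection{Genus $10$}\label{ten}

Let $n\geq11$. For every curve $C$ of genus $10$, the map
$$C^n\to\Pic^{18}(C),\qquad (y_1,\ldots,y_n)\mapsto \OO_C(m_1y_1+\ldots+m_ny_n)$$
is surjective, since its differential at a general point has the same image as that of the
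Abel--Jacobi map. In particular $\omega_C$ is in the image. By Lemma \ref{split}, the map
$\mathcal H_{10}(\mu)\to\MM_{10}$ is dominant. Its general fibre has dimension $n-9\geq2$,
so two of the marked points move independently on it. That is, for some $i\neq j$ the map
$$\mathcal H_{10}(\mu)\to\MM_{10,2},\qquad [C,x_1,\ldots,x_n]\mapsto[C,x_i,x_j]$$
is dominant.

Now take $(S,L)$ of genus $11$ as in Theorem \ref{mukai}, with $\Pic(S)=\zz L$. A general
tangent hyperplane section of $S\subset\pp^{11}$ is an integral good curve whose only
singularity is a node. Hence the points $[C,y,y']\in\MM_{10,2}$ for which
$C/(y\sim y')$ is good form a non-empty Euclidean open set. The image of a dominant map
meets this set, so $C_{ij}$ is good for some point of the stratum. Corollary
\ref{criterion} completes the proof of the uniruledness column.\qed

\section{Unirational Strata}\label{unirational}

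Let $3\leq g\leq6$, $n\leq g$ and $\delta=10-g$, and let $\Hgmu$ be irreducible. We order
the parts so that $m_1=2k+1$ is odd. As in \cite[\S3]{Bar18}, we use plane sextics with
$\delta$ nodes and prescribed contact with a cubic through the nodes. Let $\Sigma$ be the
variety of tuples $(E,q_1,\ldots,q_\delta,x_1,\ldots,x_n)$, where $E$ is a smooth plane
cubic with hyperplane class $H$, and the $q_j$ and $x_i$ are points of $E$ satisfying
\begin{equation}\label{relation}
m_1x_1+\ldots+m_nx_n+2(q_1+\ldots+q_\delta)\sim 6H.
\end{equation}
In the arXiv version of \cite{Bar18} the points are taken to be general, but this relation
is necessary for the sextic to exist. Carasca and Robu \cite{CR26} solve similar relations
for meromorphic strata, partition by partition, by introducing an auxiliary point. Here
one substitution covers all partitions.

\begin{lemma}\label{base}
The variety $\Sigma$ is irreducible and rational. At its general point the $q_j$ are
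general points of $\pp^2$ and the $x_i$ are distinct.
\end{lemma}

\begin{proof}
Let $z\in E$ be the point with $z\sim q_1+k(x_1-x_2)$. Then \eqref{relation} reads
$$x_1\sim 6H-2z-2kx_2-\sum_{i\geq2}m_ix_i-2\sum_{j\geq2}q_j .$$
So $z,q_2,\ldots,q_\delta,x_2,\ldots,x_n$ are arbitrary points of $E$, and they determine
first $x_1$ and then $q_1$. This identifies $\Sigma$ with the variety of smooth cubics
with $n+\delta-1\leq9$ marked points. That variety is irreducible and birational to a
projective bundle over $(\pp^2)^{n+\delta-1}$.

Since $E$ is a divisible group, \eqref{relation} can also be solved for $x_1$ given any
$q_1,\ldots,q_\delta,x_2,\ldots,x_n$. These points are therefore general on $E$ at a
general point of $\Sigma$. An equality $x_1=x_i$ would impose a non-trivial relation on
them, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of the unirationality column of Theorem \ref{thm}]
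Let $\Sigma^\circ\subset\Sigma$ be the dense open set where the $x_i$ are distinct and the
blow-up $Y$ of $\pp^2$ at the $q_j$ is a del Pezzo surface. Its degree is $g-1\geq2$, so
$|-K_Y|$ is base point free, $h^0(-K_Y)=g$ and $h^1(-K_Y)=0$. We regard $E$ as a member of
$|-K_Y|$ and $D=\sum m_ix_i$ as a subscheme of $E$. Relation \eqref{relation} says that
$D\sim-2K_Y|_E$, which gives an exact sequence
$$0\to\OO_Y(-K_Y)\to\mathcal I_{D/Y}(-2K_Y)\to\OO_E\to0.$$
The members of $|-2K_Y|$ containing $D$ thus form a $\pp^g$. Together these spaces form
the projectivization $\mathcal P$ of a vector bundle on $\Sigma^\circ$, and $\mathcal P$
is rational by Lemma \ref{base}.

Each of these linear systems contains $E+|-K_Y|$ and a curve meeting $E$ exactly in $D$.
Its only base points are therefore the $x_i$, and a general curve in $E+|-K_Y|$ is smooth
at them. By Bertini's theorem the general member $C$ is smooth. It is connected because it
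is ample, and by adjunction it has genus $g$ and $K_C\sim E|_C=\sum m_ix_i$. We obtain a
rational map
$$\nu:\mathcal P\dashrightarrow\Hgmu .$$

To see that $\nu$ is dominant, fix such a curve $C\subset Y$. Since $\delta\geq4$,
$$H^0(Y,\Omega^1_Y(K_Y+C))=H^0(Y,\Omega^1_Y(-K_Y))=H^0(Y,T_Y)=0.$$
Let $[C',x_1',\ldots,x_n']\in\Hgmu$ be close to $[C,x_1,\ldots,x_n]$. By Lemma \ref{open},
$C'\in|-2K_{Y'}|$ for a small deformation $Y'$ of $Y$, that is, for the blow-up of $\pp^2$
at nearby points $q_j'$. Since $H^0(K_{Y'})=H^1(K_{Y'})=0$, the restriction
$H^0(-K_{Y'})\to H^0(K_{C'})$ is an isomorphism. So a unique $E'\in|-K_{Y'}|$ cuts
$\sum m_ix_i'$ on $C'$. It is close to $E$, hence smooth. Viewing the same intersection on
$E'$ gives \eqref{relation}. Thus $(E',q',x',C')$ is a point of $\mathcal P$ lying over
$[C',x_1',\ldots,x_n']$. The image of $\nu$ contains a non-empty Euclidean open subset of
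the irreducible variety $\Hgmu$, which is therefore unirational.
\end{proof}

\end{document}
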